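\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{asu}[thm]{Assumption}
\numberwithin{equation}{section}
\setlist[enumerate]{font=\normalfont}

\newcommand{\eps}{\varepsilon}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rW}{\mathrm{W}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
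\newcommand{\oO}{\overline{\Omega}}
\newcommand{\dt}{\partial_t}
\newcommand{\Va}{V_{\mathrm{atm}}}
\newcommand{\Vo}{V_{\mathrm{ocn}}}
\newcommand{\vf}{v_{\mathrm{fd}}}
\newcommand{\fg}{f_{\mathrm{gr}}}
\newcommand{\cc}{c_{\mathrm{cor}}}
\newcommand{\Sh}{S_{\mathrm{h}}}
\newcommand{\Sa}{S_{\mathrm{a}}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cof}{Cof}

\begin{document}

\title[Hibler's sea ice model with open water]{Well-posedness of Hibler's parabolic-hyperbolic sea ice model with open water}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q86, 35K59, 35K65, 86A05}
\keywords{Hibler's sea ice model, open water, ice edge, free drift, local strong well-posedness, non-existence, Lagrangian coordinates}

\begin{abstract}
We prove local existence and uniqueness of strong solutions to Hibler's sea ice model, with the usual regularized stress and no diffusion in the balance laws, for initial states that contain open water and fully compact ice.
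The initial velocity is only of class $\rC^1$, and the ice edge need not be regular.
The thickness $h_0$ has to satisfy $|\nabla h_0|=o(\sqrt{h_0})$ at the edge, in an averaged sense.
This threshold is sharp.
Under a non-degeneracy assumption, our edge condition is necessary and sufficient for a solution with $\rC^1$ velocity to exist when $h_0\in\rC^{1,1}$, and a thickness that vanishes like a power $\beta$ of the distance to the open water is admissible exactly when $\beta>2$.
\end{abstract}

\maketitle

\section{Introduction}

Most climate models describe sea ice by the viscous-plastic model of Hibler \cite{Hib}.
It couples a momentum equation for the ice velocity $v$ to balance laws for the mean thickness $h\ge0$ and the concentration $a\in[0,1]$.
The ends of these ranges occur in practically every application: $a=1$ in compact pack ice, and $h=a=0$ in open water.
Both the mass and the viscosities are proportional to $h$, so the momentum equation degenerates at the ice edge.

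The strong well-posedness theory of the coupled model has so far required a positive lower bound for $h$.
Brandt, Disser, Haller-Dintelmann and Hieber \cite{BDHH} treated a version with diffusion in the balance laws, and Liu, Thomas and Titi \cite{LTT} a version without diffusion but with a modified stress.
Our starting point is the theorem of Brandt \cite{Bra}, which has the standard regularized stress and no diffusion.
It gives a unique local strong solution for
\begin{equation}\label{eq:old}
 v_0\in \mathrm{B}^{2-2/p}_{qp},\quad h_0,a_0\in\rW^{1,q},\quad h_0>\kappa>0,\quad 0<a_0<1,\quad \tfrac1p+\tfrac1q<\tfrac12 .
\end{equation}

Later work has concentrated on the rheology, mostly for the momentum equation with $h$ and $a$ prescribed.
Dingel and Disser \cite{DD} obtained global weak solutions with cut-off viscosities, and Denk, Gmeineder and Hieber \cite{DGH} energy-driven solutions for the unregularized stress.
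Kukavica and Lin \cite{KuL} proved local well-posedness for the unregularized stress with constant $h$ and $a$, together with an a priori estimate for the coupled system with diffusion and $h>0$.
The closest work on open water is due to Schneider \cite{Sch}.
He constructs weak solutions of the momentum equation for a prescribed mass and strength that may vanish, using the ocean drag for coercivity, and leaves the coupling to the balance laws open.

The purpose of this paper is to solve the coupled system of \cite{Bra} with open water and compact ice, and to determine which ice edges allow this.
Theorem~\ref{thm:main} replaces \eqref{eq:old} by $v_0\in\rC^1$, $h_0\ge0$ and $0\le a_0\le1$, under conditions that are void when there is no open water.
The main one says that $\nabla h_0$ and the initial drag are $o(\sqrt{h_0})$ at the edge.
One might hope that no such condition is needed.
Theorem~\ref{thm:nec} and Corollary~\ref{cor:sharp} disprove this and show that our condition is the exact threshold for thicknesses of class $\rC^{1,1}$.

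A viscosity proportional to the density also occurs in the viscous shallow water equations, where vacuum has been treated as a free boundary problem in weighted spaces, see Li, Wang and Xin \cite{LWX}.
The mechanism here is different, because the drag does not vanish with the mass.
After division by $h$, it acts as an absorption of size $1/h$, which ties the velocity to the free drift and makes the problem local on the length scale $\sqrt h$.

As in \cite{Bra}, we use Lagrangian coordinates and maximal regularity.
We apply the latter only on parabolic cylinders of radius about $\min\{t,h\}^{1/2}$, and we connect the cylinders by a weighted energy estimate.
Norms of this type, with radius $\sqrt t$, were used for rough data by Koch and Lamm \cite{KoL}.
The weights go back to Agmon \cite{Agm}, and length scales attached to a potential are familiar from Shen \cite{She}.
We obtain existence by compactness, since the source terms are merely Lipschitz, and uniqueness by a separate energy estimate.

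We write $B(y,R)$ for the intersection of $\Omega$ with the disk of radius $R$ about $y\in\oO$.
For small $R$ this set is star-shaped with respect to a disk of comparable radius, so the scaled Sobolev and Morrey inequalities hold on it with uniform constants.
The symbols $\lesssim$ and $\approx$ hide constants that depend only on the data, and $\mathrm{B}^s_{qp}$ denotes a Besov space.

Section~\ref{sec:model} contains the model and the results.
Section~\ref{sec:lag} introduces Lagrangian coordinates and the length scale, and Section~\ref{sec:lin} the linear estimate.
The results are proved in Section~\ref{sec:proof}, and Section~\ref{sec:rem} lists what remains open.

\section{Hibler's sea ice model and main results}\label{sec:model}

Let $\Omega\subset\bR^2$ be a bounded domain of class $\rC^2$, and let $\eps(v)=\sym\nabla v$.
For constants $e>1$ and $\delta,p^*,c_\bullet>0$, put $\bS\eps=2e^{-2}\eps+(1-e^{-2})(\tr\eps)\Id$.
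The regularized stress of \cite{Bra} is $h\Sigma(a,\eps(v))$, where
\[
 \Sigma(a,\eps)=\frac{p^*}{2}\exp\bigl(-c_\bullet(1-a)\bigr)\Bigl(\frac{\bS\eps}{\sqrt{\delta+\bS\eps:\eps}}-\Id\Bigr).
\]
The map $\Sigma$ is smooth, and $\mathrm{D}_\eps\Sigma$ is symmetric and positive definite on symmetric matrices.
The wind $\Va$ and the current $\Vo$ exert the total drag
\[
 \tau(t,x,v)=c_{\mathrm{atm}}|\Va|R_{\mathrm{atm}}\Va+c_{\mathrm{ocn}}|\Vo-v|R_{\mathrm{ocn}}(\Vo-v),
\]
with constants $c_{\mathrm{atm}},c_{\mathrm{ocn}}>0$ and rotations $R_{\mathrm{atm}}$, $R_{\mathrm{ocn}}$.
The angle of $R_{\mathrm{ocn}}$ is denoted by $\vartheta$.
The only zero of $\tau(t,x,\cdot)$ is the \emph{free drift}
\[
 \vf=\Vo+(c_{\mathrm{atm}}/c_{\mathrm{ocn}})^{1/2}R_{\mathrm{ocn}}^{-1}R_{\mathrm{atm}}\Va .
\]

The pair $(h,a)$ takes values in $\cO=\bigl((0,\infty)\times(0,1]\bigr)\cup\{(0,0)\}$.
For a growth rate $\fg$, a constant $\kappa>0$ and $b\coloneqq\max\{\fg(0),0\}$, the thermodynamic sources are
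\[
 \Sh=a\fg(h/a)+(1-a)\fg(0),\qquad \Sa=\frac b\kappa(1-a)+\frac{a}{2h}\min\{\Sh,0\},
\]
with $\Sh(0,0)=\fg(0)$ and $\Sa(0,0)=b/\kappa$.
With the ice density $\rho>0$, the Coriolis parameter $\cc$, the gravity $g$ and the sea surface height $H$, the system is
\begin{equation}\label{eq:model}
\left\{\begin{aligned}
 \rho h\bigl(\dt v+v\cdot\nabla v+\cc v^\perp+g\nabla H\bigr)&=\dv\bigl(h\Sigma(a,\eps(v))\bigr)+\tau(t,x,v),\\
 \dt h+\dv(hv)&=\Sh,\\
 \dt a+\dv(av)&=\Sa-\Lambda,\qquad \Lambda\ge0,\quad \Lambda(1-a)=0,\\
 v|_{\partial\Omega}=0,\qquad (v,h,a)|_{t=0}&=(v_0,h_0,a_0).
\end{aligned}\right.
\end{equation}
The sink $\Lambda$ enforces Hibler's constraint $a\le1$.
For $h>0$ and $a<1$, this is the system of \cite{Bra}.

\begin{defn}
A \emph{solution} on $[0,T]$ consists of $v\in\rC([0,T];\rC^1(\oO)^2)$ and $(h,a)\in\rC([0,T]\times\oO;\cO)$ with the following properties.
The initial and boundary conditions hold, and $\|v(t)-v(s)\|_\infty=o(|t-s|^{1/2})$ uniformly.
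Along every trajectory of $v$, the functions $h$ and $a$ are Lipschitz and satisfy the balance laws.
The momentum equation holds in distributions, with $h(\dt v+v\cdot\nabla v)$ read as $\dt(hv)+\dv(hv\otimes v)-\Sh v$.

The solution is \emph{strong} if, locally in $\{(t,x)\in(0,T]\times\oO:h>0\}$, the derivatives $\dt v$ and $\nabla^2v$ belong to $\rL^p_t\rL^q_x$ and the first derivatives of $h$ and $a$ belong to $\rL^\infty_t\rL^q_x$.
\end{defn}

\begin{asu}\label{asu:data}
Let $p,q\in(1,\infty)$ with $1/p+1/q<1/2$.
\begin{enumerate}[(a)]
\item $\Va,\Vo\in\rL^\infty(0,1;\rL^{2q}(\Omega)^2)$, $\nabla H\in\rL^\infty(0,1;\rL^q(\Omega)^2)$ and $\fg\in\rC^1_{\mathrm b}([0,\infty))$.
\item $v_0\in\rC^1(\oO)^2$ vanishes on $\partial\Omega$, $0\le h_0\in\rW^{1,q}(\Omega)$, and $a_0=c_0h_0\le1$ for some $c_0\in\rW^{1,q}(\Omega)$ that is positive on $\oO$.
\end{enumerate}
\end{asu}

Part (a) is the assumption of \cite{Bra}.
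In (b), $1/c_0$ is the thickness of the floes themselves.
All data as in \eqref{eq:old} with $v_0|_{\partial\Omega}=0$ satisfy (b).
The initial \emph{open water} and \emph{ice edge} are
\[
 Z=\{x\in\oO:h_0(x)=0\},\qquad \Gamma=Z\cap\overline{\{h_0>0\}} .
\]

\begin{asu}\label{asu:open}
If $Z\neq\emptyset$, then $\cos\vartheta>1/3$, the fields $\Va$ and $\Vo$ are of class $\rC^2$ on $[0,1]\times\overline U$ for a neighborhood $U$ of $Z$ in $\oO$, and one of the following holds.
\begin{enumerate}
\item[(F)] Open water freezes: $\fg(0)>0$.
\item[(N)] Open water does not freeze: $\fg(0)=0$. In addition, $\Va(0,\cdot)$ has no zero on $\Gamma$, and $\vf=0$ on $[0,1]\times(\partial\Omega\cap U)$.
\end{enumerate}
\end{asu}

We use the labels (F) and (N) only when $Z\ne\emptyset$.
Case (N) includes the model without thermodynamics.
Its last condition reconciles the free drift with the boundary condition, and it is void if $Z\subset\Omega$ and $U$ is small.
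If $\fg(0)<0$ and $Z\neq\emptyset$, there is no solution, since $h$ would become negative.
Hibler's turning angle is $\vartheta=25^\circ$.

Put $\tau_0=\tau(0,\cdot,v_0)$ and $B_x=B(x,\sqrt{h_0(x)})$.
Our \emph{edge condition} requires that $\tau_0=0$ on $Z$ and
\begin{equation}\label{eq:E}\tag{E}
 \Bigl(\frac1{|B_x|}\int_{B_x}|\nabla h_0|^q\Bigr)^{1/q}+|\tau_0(x)|=o\bigl(\sqrt{h_0(x)}\bigr)\quad\text{as } h_0(x)\downarrow0 .
\end{equation}
It is void if $Z=\emptyset$.
The conditions on $\tau_0$ hold, for example, if $v_0=\vf(0,\cdot)$ near $Z$.

\begin{thm}\label{thm:main}
Let Assumptions~\ref{asu:data} and~\ref{asu:open} and the edge condition hold.
Then there is $T>0$ such that \eqref{eq:model} has a strong solution on $[0,T]$, and every solution on an interval $[0,T']\subset[0,T]$ coincides with it.
If $X$ is the flow of $v$, then
\[
 h(t,X(t,y))\approx a(t,X(t,y))\approx h_0(y)+bt .
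\]
In case {\rm(N)}, $v=\vf$ on the open water $X(t,Z)$.
If $Z=\emptyset$, $a_0<1$ on $\oO$ and $v_0\in\mathrm{B}^{2-2/p}_{qp}(\Omega)^2$, then
\begin{equation}\label{eq:maxreg}
 v\circ X\in\rW^{1,p}(0,T;\rL^q)\cap\rL^p(0,T;\rW^{2,q}),\qquad h\circ X,\ a\circ X\in\rW^{1,p}(0,T;\rW^{1,q}).
\end{equation}
\end{thm}

The last assertion recovers the main result of \cite{Bra} in its Lagrangian form \cite[Theorem~3.1]{Bra}.

For the converse, we need the stress of the free drift to be invertible at a point $x_*\in\Gamma$:
\begin{equation}\label{eq:det}
 \det\Sigma\bigl(0,\eps(\vf)(0,x_*)\bigr)\ne0 .
\end{equation}
This is true whenever $\eps(\vf)(0,x_*)$ is small, for instance for a locally uniform wind and current.
We write $h_B$ for the mean of $h_0$ over $B$, and $\|f\|_B=(|B|^{-1}\int_B|f|^2)^{1/2}$.

\begin{thm}\label{thm:nec}
Let Assumption~\ref{asu:data}{\rm(a)} hold, and suppose that \eqref{eq:model} has a solution, so that $h_0$ need only be continuous.
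Let $Z$ be the closure of an open set, let $\Va$ and $\Vo$ be of class $\rC^2$ near $[0,1]\times Z$, and let $x_*\in\Gamma\cap\Omega$ satisfy \eqref{eq:det}.
\begin{enumerate}[(a)]
\item For $B=B(x,R)$, as $x\to x_*$ and $R\to0$,
\[
 \|h_0-h_B\|_B+R|\tau_0(x)|=o(h_B+R^2).
\]
\item If $h_0=\theta\dist(\cdot,Z)^\beta$ with $\beta>0$ and a continuous function $\theta>0$, then $\beta>2$.
If in addition $\fg(0)=0$ and $\Va=0$ near $[0,1]\times\{x_*\}$, then $\beta>3$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:sharp}
Let Assumptions~\ref{asu:data}{\rm(a)} and~\ref{asu:open} hold, and let $v_0$ and $a_0$ be as in Assumption~\ref{asu:data}{\rm(b)}.
Suppose that $Z$ is the closure of an open set, that $\emptyset\neq\Gamma\subset\Omega$, and that \eqref{eq:det} holds on $\Gamma$.
Let $\theta\in\rW^{1,q}(\Omega)$ be positive on $\oO$.
\begin{enumerate}[(a)]
\item If $h_0=\theta k$ with $0\le k\in\rC^{1,1}(\oO)$, then a solution exists for some $T>0$ if and only if the edge condition holds.
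If $k\in\rC^2(\oO)$, the requirement on $h_0$ in \eqref{eq:E} is automatically satisfied.
\item Let $h_0=\theta\dist(\cdot,Z)^\beta$.
If $\beta>2$, the requirement on $h_0$ in \eqref{eq:E} is satisfied.
If $0<\beta\le2$, there is no solution for any $v_0$.
\end{enumerate}
\end{cor}

By the last assertion of Theorem~\ref{thm:nec}, the condition on the wind in (N) cannot be dropped from Theorem~\ref{thm:main}.

\section{Transformation to Lagrangian coordinates}\label{sec:lag}

Until the end of Subsection~\ref{ssec:uni}, the hypotheses of Theorem~\ref{thm:main} are in force and $T\le1$ is sufficiently small.
Increasing $p$ only strengthens the notion of strong solution, so we assume $p\ge q$, except when proving \eqref{eq:maxreg}.

Let $\cU$ be the set of all $u\in\rC([0,T];\rC^1(\oO)^2)$ with $u(0)=v_0$, $u|_{\partial\Omega}=0$ and $\|\nabla u-\nabla v_0\|_\infty\le1$.
For $u\in\cU$, set
\[
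 X(t,y)=y+\int_0^tu(s,y)\,\mathrm ds,\qquad F=\nabla X,\qquad J=\det F,\qquad D=\tr(\nabla u\,F^{-1}).
\]
Then $|F-\Id|\lesssim T$.
Extended by the identity, $X(t,\cdot)$ is a small Lipschitz perturbation of the identity of $\bR^2$, so it is a $\rC^1$-diffeomorphism of $\oO$.
From now on, $h$ and $a$ stand for $h\circ X$ and $a\circ X$.
With $u=v\circ X$, $\mu=\rho Jh$ and $\cT=\Sigma(a,\sym(\nabla u\,F^{-1}))\Cof F$, system \eqref{eq:model} is equivalent to
\begin{align}
 \mu\,\dt u&=\dv(h\cT)+J\tau(t,X,u)-\mu\bigl(\cc u^\perp+g\nabla H(t,X)\bigr),\label{eq:mom}\\
 \dt h&=-Dh+\Sh,\qquad \dt a=-Da+\Sa-\Lambda .\label{eq:ode}
\end{align}
Here $\dt\mu=\rho J\Sh$, and $\mu\,\dt u$ means $\dt(\mu u)-u\,\dt\mu$.

We also need the approximate initial values $h(0)=h_0+\eta$ and $a(0)=\min\{1,a_0+\eta\}$, where $0\le\eta\le T$.
Constants do not depend on $\eta$ unless we say so.
Put
\[
 m(t,y)=h_0(y)+\eta+bt .
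\]

\begin{lem}\label{lem:ode}
For $u\in\cU$ and $y\in\oO$, the equations \eqref{eq:ode} have a unique solution with values in $\cO$.
It satisfies $|h-m|\lesssim tm$, $a\approx m$ and $|\dt a|\lesssim1$.
Two such solutions, possibly for different $u$, $y$ and $\eta$, satisfy
\begin{equation}\label{eq:stab}
 |(h_1,a_1)-(h_2,a_2)|(t)\lesssim|(h_1,a_1)-(h_2,a_2)|(0)+m_1(t)\int_0^t|D_1-D_2|\,\mathrm ds .
\end{equation}
\end{lem}

\begin{proof}
Let $\fg(0)\ge0$.
Since $\Sh-b=a(\fg(h/a)-\fg(0))$, we have
\begin{equation}\label{eq:S}
 |\Sh-b|\lesssim h,\qquad |\Sa-b/\kappa|\lesssim a\qquad\text{on }\cO .
\end{equation}
Gronwall's lemma gives $|h-m|\lesssim tm$ and $a\lesssim m$.
It also gives $a\gtrsim m$, if we start at the last time at which $a=1$, or at time zero if there is none.
Moreover, $\dt a=0$ almost everywhere on $\{a=1\}$, so $\dt a$ is bounded.

Every solution therefore stays in a convex cone $\{C^{-1}h\le a\le Ch\}$.
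There $\Sh$ is Lipschitz, and so is $\Sa$, because $|\min\{\Sh,0\}|\lesssim h$.
As $(\Lambda_1-\Lambda_2)(a_1-a_2)\ge0$, Gronwall's lemma yields \eqref{eq:stab} and uniqueness.
For positive data, \eqref{eq:ode} is a locally Lipschitz perturbation of a maximal monotone equation, and a solution exists \cite[Chapter~III]{Bre}.
For zero data, we pass to the limit by means of \eqref{eq:stab}.

If $\fg(0)<0$, then $Z=\emptyset$.
The same argument applies in the region $h\ge\frac12\min h_0$, which the solution does not leave for small $T$.
\end{proof}

If $\eta>0$ and $\nabla^2u\in\rL^1(0,T;\rL^q)$, we apply \eqref{eq:stab} to difference quotients in $y$.
Since $|\nabla D|\lesssim|\nabla^2u|+|\nabla F|$, this gives
\begin{equation}\label{eq:grad}
 |\nabla F|+|\nabla a|+|\nabla\log h|\lesssim|\nabla\log m|+|\nabla c_0|+\int_0^t|\nabla^2u|\,\mathrm ds .
\end{equation}

The length scale of the problem and the matching local norm are
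\[
 \ell(t,y)=\tfrac14\min\{t,m(t,y)\}^{1/2},\qquad |G|_{y,R}=R^{1-2/q}\|G\|_{\rL^q(B(y,R))}.
\]
By Morrey's inequality, the oscillation of a function $f$ on $B(y,R)$ is at most $C|\nabla f|_{y,R}$.
Clearly,
\begin{equation}\label{eq:elltime}
 (s/t)^{1/2}\ell(t,y)\le\ell(s,y)\le\ell(t,y)\qquad\text{for }0<s\le t .
\end{equation}

\begin{lem}\label{lem:scale}
\begin{enumerate}[(a)]
\item We have $\sqrt{h_0}\in\rW^{1,q}(\Omega)$.
There is a nondecreasing function $\omega_0$ with $\omega_0(0+)=0$ such that $|\nabla\log m(t)|_{y,2\ell(t,y)}\le\omega_0(\ell(t,y))$ whenever $\ell(t,y)>0$.
\item Let $L\ge1$.
If $T$ is small in terms of $L$, then $\frac12m(t,y)\le m(t,y')\le2m(t,y)$ for $|y-y'|\le L\ell(t,y)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) If $h_0(x)>0$ is small, \eqref{eq:E} and Morrey's inequality give $\frac12h_0(x)\le h_0\le2h_0(x)$ on $B_x$.
Hence
\begin{equation}\label{eq:sqrt}
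 \int_{B_x}|\nabla\sqrt{h_0}|^q=o(|B_x|)\qquad\text{as }h_0(x)\downarrow0 .
\end{equation}
Cover the set where $h_0$ is small and positive by sets $B_x$ of bounded overlap, using Besicovitch's theorem.
Since $\nabla h_0=0$ almost everywhere on $Z$, the functions $\sqrt{h_0+s}$, $0<s<1$, are bounded in $\rW^{1,q}$.
This proves the first claim.

Let $m_*=m(t,y)>0$ be small and $R=\frac12\sqrt{m_*}$.
Then $h_0<3m_*$ on $B(y,R)$.
Otherwise some $x$ in this set has $h_0(x)=3m_*$, so $y\in\overline{B_x}$ and $h_0(y)>m_*$, which is false.
Also $m(t,\cdot)\ge m_*/4$ on $B(y,R)$.
Indeed, either $\eta+bt\ge m_*/2$, or $h_0(y)\ge m_*/2$ and $B(y,R)\subset B_y$.

Now cover $B(y,R)\setminus Z$ by sets $B_x\subset B(y,5R)$ of bounded overlap.
From \eqref{eq:sqrt} and $|\nabla\log m|\le2m^{-1/2}|\nabla\sqrt{h_0}|$ we get
\[
 |\nabla\log m(t)|_{y,2\ell}\le|\nabla\log m(t)|_{y,R}\to0\qquad\text{as }m_*\to0 .
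\]
If $m_*$ is bounded below and $\ell$ is small, the left-hand side is $O(\ell^{1-2/q})$.
So it tends to zero uniformly as $\ell\to0$.

(b) Join $y$ to $y'$ in $\oO$ by $O(L)$ steps of length at most $\ell(t,y)$.
As long as $m$ stays within a factor $2$ of $m(t,y)$, each step changes $\log m$ by $O(\omega_0(\sqrt T))$, by (a).
The claim follows by induction along the chain.
\end{proof}

Fix $0<\alpha<1-2/p-2/q$.
Choose a bounded function $\omega_1$ with $\omega_1(0+)=0$ that dominates the modulus of continuity of $\nabla v_0$, dominates $\omega_0$ near zero, and satisfies $|\tau_0|\le\sqrt{h_0}\,\omega_1(\sqrt{h_0})$ near $Z$.
Set
\[
 \omega(R)=R^\alpha+\sup_{s>0}\omega_1(s)\min\{1,(R/s)^\alpha\}.
\]
Then $\omega\ge\omega_1$, $\omega(0+)=0$, $\omega$ is nondecreasing, and $\omega(R)/R^\alpha$ is nonincreasing.

\section{Linear theory}\label{sec:lin}

For $z=(t,y)$ and $z'=(t',y')$, let $d(z,z')=\max\{|t-t'|^{1/2},|y-y'|\}$.
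We denote the balls of this metric in $(0,T)\times\Omega$ by $Q(z,R)$, and put $Q_z=Q(z,\ell(z))$.
By \eqref{eq:elltime} and Lemma~\ref{lem:scale}(b), each of $t$, $m$, $\ell$ and $\omega(\ell)$ is comparable on $Q(z,2\ell(z))$ to its value at $z$.
The space $\bF$ of right-hand sides is defined by
\[
 [G]_{Q(z,R)}=R^{1-2/p-2/q}\|G\|_{\rL^p_t\rL^q_y(Q(z,R))},\qquad \|G\|_\bF=\sup_{\ell(z)>0}\frac{[G]_{Q_z}}{\omega(\ell(z))}.
\]
If $|G(t)|_{y,\ell(t,y)}\le\omega(\ell(t,y))$ for almost all $t$ and all $y$, then $\|G\|_\bF\lesssim1$.
In particular,
\begin{equation}\label{eq:inF}
 \|\nabla\log m\|_\bF+\|\omega(\ell)/\ell\|_\bF\lesssim1,\qquad \|G\|_\bF\lesssim\|G\|_{\rL^\infty(0,T;\rL^q)} .
\end{equation}

By Vitali's lemma, any set $E\subset\{\ell>0\}$ is covered by countably many $Q_z$ with $z\in E$ such that the sets $Q(z,\ell(z)/5)$ are disjoint.
These $Q_z$ have bounded overlap.
Suppose that $|E\cap Q(z,\ell(z)/5)|\gtrsim\ell(z)^4$ for $z\in E$, and that the weight $\Psi>0$ is comparable to a constant on each $E\cap Q_z$.
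H\"older's inequality on each cylinder then gives
\begin{equation}\label{eq:cover}
 \int_E\Psi\,|\ell G|^\sigma\lesssim\|G\|_\bF^\sigma\int_E\Psi\,\omega(\ell)^\sigma,\qquad 1\le\sigma\le q .
\end{equation}

\begin{lem}\label{lem:int}
The function $I(t)=\int_0^t|G(s)|\,\mathrm ds$ satisfies $|I(t)|_{y,\ell(t,y)}\lesssim t\,\omega(\ell(t,y))\|G\|_\bF$.
In particular, $\|I\|_\bF\lesssim T\|G\|_\bF$.
\end{lem}

\begin{proof}
Let $R=\ell(t,y)$, $s\le t$ and $E=(s/2,s)\times B(y,R)$.
Then $\ell\approx\ell(s,y)$ on $E$.
For $b>0$ this holds because $\ell\approx\sqrt s$, and for $b=0$ it follows from Lemma~\ref{lem:scale}(b), since $m$ does not depend on time.
By \eqref{eq:cover} and \eqref{eq:elltime},
\[
 \Bigl(\frac1{|E|}\int_E|G|^q\Bigr)^{1/q}\lesssim\Bigl(\frac ts\Bigr)^{1/2}\frac{\omega(R)}R\|G\|_\bF .
\]
Thus $(s/2,s)$ contributes at most $C(st)^{1/2}\omega(R)\|G\|_\bF$ to $|I(t)|_{y,R}$.
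Sum over $s=2^{-j}t$, $j\ge0$.
\end{proof}

Let $A=A(y)$ be a smooth field of symmetric linear maps on $\bR^{2\times2}$, and let $K=K(t,y)$ be a measurable field of matrices.
We assume that, for all $\Xi\in\bR^{2\times2}$ and $\xi\in\bR^2$,
\begin{gather}
 |A|\lesssim1,\qquad A\Xi:\Xi\gtrsim|\sym\Xi|^2,\label{eq:A}\\
 |K|\lesssim m^{-1},\qquad K\xi\cdot\xi\ge0,\qquad K\xi\cdot\xi+t^{-1}|\xi|^2\gtrsim\ell^{-2}|\xi|^2 .\label{eq:K}
\end{gather}
We take $T$ so small that $\|\nabla A\|_\infty\le T^{(\alpha-1)/2}$.
Then
\begin{equation}\label{eq:gradA}
 \|\nabla A\|_\infty\le\omega(\ell)/\ell\quad\text{and}\quad \ell\,\|\nabla A\|_\infty\le1 ,
\end{equation}
and no constant below depends on $\nabla A$.

By \eqref{eq:A}, the operator $\dv(A\nabla\cdot)$ satisfies the Legendre--Hadamard condition.
Its Dirichlet problem therefore has maximal regularity for all exponents in $(1,\infty)$ in time and space, see \cite[Theorem~8.2]{DHP} and, for Hibler's operator, \cite[Section~4]{BDHH}.
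We use the standard local form of this result.
Let $R=\ell(z)$ and $Q'=Q(z,2R)$, and let $V$ be a weak solution of $\dt V-\dv(A\nabla V)+KV=G$ in $Q'$ that vanishes on $\partial\Omega$.
Then
\begin{equation}\label{eq:local}
 [\dt V]_{Q_z}+[\nabla^2V]_{Q_z}+\|V\|_{1+\alpha,Q_z}\lesssim[G]_{Q'}+R^{-3}\|V\|_{\rL^2(Q')} .
\end{equation}
Here $\|V\|_{1+\alpha,Q_z}$ is the $\rC^{(1+\alpha)/2,1+\alpha}$-norm of $R^{-1}V(t+R^2\,\cdot,y+R\,\cdot)$ on the rescaled cylinder.
Indeed, after rescaling, $A$ is uniformly Lipschitz, $K$ is uniformly bounded and the boundary is uniformly of class $\rC^2$.
One starts from Caccioppoli's inequality and applies maximal regularity to cut-offs of $V$ on finitely many nested cylinders, raising the exponents by the parabolic Sobolev embedding.

\begin{prop}\label{prop:lin}
Let $\eta>0$ and $G\in\bF$.
For small $T$, the problem
\begin{equation}\label{eq:lin}
 \dt W-\dv(A\nabla W)+K(W-v_0)=G,\qquad W|_{\partial\Omega}=0,\qquad W(0)=v_0
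\end{equation}
has a unique weak solution $W\in\rC([0,T];\rL^2)\cap\rL^2(0,T;\rH^1_0)$.
With $w=W-v_0$ and $N=C_*(1+\|G\|_\bF)$, we have
\begin{gather}
 \|\dt W\|_\bF+\|\nabla^2W\|_\bF\le N,\qquad \ell^{-1}|w|+|\nabla w|\le N\omega(\ell),\label{eq:lin1}\\
 |\nabla w(z)-\nabla w(z')|\le N\omega(d(z,z')),\qquad \frac{\|w(t)-w(s)\|_\infty}{|t-s|^{1/2}}\le N\omega(|t-s|^{1/2}).\label{eq:lin2}
\end{gather}
The constant $C_*$ is independent of $T$, and neither $C_*$ nor the bound on $T$ depends on $\eta$ or $G$.
\end{prop}

\begin{proof}
For fixed $\eta>0$, the field $K$ is bounded and $\ell$ is comparable to $\sqrt t$.
By \eqref{eq:cover} on dyadic time intervals, $\|G\|_{\rL^1(0,t;\rL^2)}=O(\sqrt t)$.
Korn's inequality and the energy method give a unique weak solution, with $\|w(t)\|_{\rL^2}^2=O(t)$.
These bounds depend on $\eta$, and we use them only to justify the computation below.

\emph{Step 1: a weighted energy estimate.}
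Fix $z_0=(t_0,y_0)$, and put $\ell_0=\ell(z_0)$, $t_1=\min\{T,t_0+4\ell_0^2\}$ and $E=(0,t_1)\times\Omega$.
For a large constant $L$, define on $E$
\[
 r=\bigl(\ell_0^2+L^{-2}(|y-y_0|^2+t_1-t)\bigr)^{1/2},\qquad \psi=r^{-4}.
\]
Then $\ell\lesssim r$, with a constant independent of $L$.
Indeed, $\ell(t,y)\le\ell(t_1,y)$, and either $\ell(t_1,y)<|y-y_0|/L$, or $\ell(t_1,y)\lesssim\ell(t_1,y_0)\lesssim\ell_0$ by Lemma~\ref{lem:scale}(b).
Consequently,
\begin{equation}\label{eq:psi}
 |\nabla\psi|^2+\psi|\dt\psi|\lesssim L^{-2}\ell^{-2}\psi^2 .
\end{equation}

With $\Pi=A\nabla v_0-(A\nabla v_0)(y_0)$, the equation reads $\dt w-\dv(A\nabla w)+Kw=G+\dv\Pi$.
We test it with $t^{-1/2}\psi^2w$ on $E$.
There is no boundary term at $t=0$, and the derivative of $t^{-1/2}$ produces the positive term $\frac14t^{-3/2}\psi^2|w|^2$.
By symmetry of $A$,
\[
 A\nabla w:\nabla(\psi^2w)=A\nabla(\psi w):\nabla(\psi w)-A(w\otimes\nabla\psi):(w\otimes\nabla\psi).
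\]
Korn's inequality for $\psi w\in\rH^1_0$, \eqref{eq:K} and \eqref{eq:psi} thus give
\begin{multline*}
 \int_Et^{-1/2}\bigl(|\nabla(\psi w)|^2+\ell^{-2}\psi^2|w|^2\bigr)\\
 \lesssim\int_Et^{-1/2}\Bigl(L^{-2}\ell^{-2}\psi^2|w|^2+\psi\bigl(\ell|G|+|\Pi|\bigr)\bigl(|\nabla(\psi w)|+\ell^{-1}\psi|w|\bigr)\Bigr).
\end{multline*}
Fix $L$ so large that the first term on the right is absorbed and that $r$ is comparable to a constant on each $E\cap Q_z$.

We have $\omega(\ell)\lesssim\omega(r)\le\omega(\ell_0)r/\ell_0$, and $|\Pi|\lesssim\omega(\ell_0)r/\ell_0$ by \eqref{eq:gradA}.
Young's inequality and \eqref{eq:cover} yield
\[
 \int_Et^{-1/2}\ell^{-2}\psi^2|w|^2\lesssim(1+\|G\|_\bF)^2\,\frac{\omega(\ell_0)^2}{\ell_0^2}\int_Et^{-1/2}r^{-6}.
\]
Since $\ell_0^2\le t_1$, the last integral is at most
\[
 C\int_0^{t_1}t^{-1/2}(\ell_0^2+t_1-t)^{-2}\,\mathrm dt\lesssim t_1^{-1/2}\ell_0^{-2}.
\]
On $Q'=Q(z_0,2\ell_0)$ we have $t\approx t_1$ and $r\approx\ell\approx\ell_0$.
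We conclude that
\begin{equation}\label{eq:L2}
 \ell_0^{-3}\|w\|_{\rL^2(Q')}\lesssim(1+\|G\|_\bF)\,\omega(\ell_0).
\end{equation}

\emph{Step 2: local regularity.}
If $\dist(y_0,\partial\Omega)>2\ell_0$, let $P$ be the first order Taylor polynomial of $v_0$ at $y_0$.
Otherwise let $P=\partial_\nu v_0(y')\dist(\cdot,\partial\Omega)$, where $y'$ is the boundary point nearest to $y_0$ and $\nu$ is the inner normal.
In both cases, on $B(y_0,2\ell_0)$,
\[
 \ell_0^{-1}|v_0-P|+|\nabla(v_0-P)|\lesssim\omega(\ell_0),\qquad |\nabla P|+|\nabla^2P|\lesssim1 .
\]
The function $V=W-P$ has the right-hand side $G+\dv(A\nabla P)+K(v_0-P)$, and the last two terms are $O(\omega(\ell_0)/\ell_0)$.
By \eqref{eq:L2}, the left-hand side of \eqref{eq:local} is at most $C(1+\|G\|_\bF)\omega(\ell_0)$.
This proves \eqref{eq:lin1}.

If $d=d(z,z')<\ell(z)$, then \eqref{eq:lin2} follows from the H\"older bound in \eqref{eq:local}, because $\omega(\ell)(d/\ell)^\alpha\le\omega(d)$.
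The case $d<\ell(z')$ is symmetric.
If $d\ge\max\{\ell(z),\ell(z')\}$, then \eqref{eq:lin2} follows from \eqref{eq:lin1}.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\subsection{Reformulation as a fixed point problem}

We begin with the drag.
In an orthonormal basis whose first vector is parallel to $\Vo-v$, we have $-\mathrm D_v\tau=c_{\mathrm{ocn}}|\Vo-v|R_{\mathrm{ocn}}\operatorname{diag}(2,1)$.
The symmetric part of $R_{\mathrm{ocn}}\operatorname{diag}(2,1)$ has trace $3\cos\vartheta$ and determinant $(9\cos^2\vartheta-1)/4$.
For $\cos\vartheta>1/3$, it follows that
\begin{equation}\label{eq:mono}
 -\int_0^1\mathrm D_v\tau\bigl(t,x,v+s(v'-v)\bigr)\xi\cdot\xi\,\mathrm ds\gtrsim|\Vo-v|\,|\xi|^2 .
\end{equation}
For $0\le\vartheta\le\pi/4$, the monotonicity of the drag was shown in \cite{DD}.

Choose a small $h_\flat>0$, put $\Omega_0=\{h_0<h_\flat\}$, and choose a smooth $\chi\colon\oO\to[0,1]$ with support in $U$ and $\chi=1$ near $\overline{\Omega_0}$.
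If $Z=\emptyset$, take $h_\flat=\min h_0$, $\Omega_0=\emptyset$ and $\chi=0$.
For $u\in\cU$, we define a reference velocity by
\[
 u^*=v_0+\phi,\qquad \phi=\begin{cases}\chi(y)\bigl(\vf(t,X)-\vf(0,y)\bigr)&\text{in case (N)},\\0&\text{otherwise.}\end{cases}
\]
The function $\phi$ vanishes for $t=0$ and on $\partial\Omega$, and
\begin{equation}\label{eq:phi}
 |\dt\phi|\lesssim1,\qquad|\nabla\phi|\lesssim T,\qquad|\nabla^2\phi|\lesssim1+|\nabla F| .
\end{equation}

\begin{lem}\label{lem:drag}
If $h_\flat$ and $T$ are small, then $|\tau(t,X,u^*)|\lesssim\sqrt m\,\omega(\sqrt m)$ on $\Omega_0$.
In case {\rm(N)}, moreover, $|\Vo(t,X)-u^*|\gtrsim1$ on $(\Omega_0\setminus Z)\cup\Gamma$.
\end{lem}

\begin{proof}
In case (F), we have $|\tau(t,X,v_0)|\lesssim|\tau_0|+t$ and $t\lesssim m$.
In case (N), the set $\Omega_0\setminus Z$ is close to $\Gamma$, so $|\Vo-\vf|\approx|\Va|\gtrsim1$ near it for small times.
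By \eqref{eq:mono}, $|v_0-\vf(0)|\lesssim|\tau_0|$ on this set, and both sides vanish on $Z$.
Both claims now follow from $u^*-\vf(t,X)=v_0-\vf(0)$ on $\Omega_0$.
\end{proof}

Let $\eta>0$.
Put $Z'=Z$ in case (N) and $Z'=\emptyset$ otherwise.
We add the term $-J1_{Z'}(u-u^*)$ to the right-hand side of \eqref{eq:mom}.
It takes care of calm points inside the open water and disappears as $\eta\to0$.
After division by $\mu$, the modified equation is
\begin{equation}\label{eq:approx}
 \dt u+K(u)(u-u^*)=\cN(u),
\end{equation}
where $h$ and $a$ are given by Lemma~\ref{lem:ode} and
\begin{align*}
 K(u)&=\frac1{\rho h}\Bigl(1_{Z'}\Id-1_{\Omega_0}\int_0^1\mathrm D_v\tau\bigl(t,X,u^*+s(u-u^*)\bigr)\,\mathrm ds\Bigr),\\
 \cN(u)&=\frac{\dv(h\cT)}\mu-\cc u^\perp-g\nabla H(t,X)+\frac{1_{\Omega_0}\tau(t,X,u^*)+1_{\Omega\setminus\Omega_0}\tau(t,X,u)}{\rho h}.
\end{align*}

The field $K(u)$ satisfies \eqref{eq:K}, uniformly for $u\in\cU$.
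Only the last inequality needs comment, and only where $m<t$.
For $Z=\emptyset$ this does not occur, and in case (F) we have $1/t\ge b/m$.
In case (N), such points lie in $\Omega_0$, where $K(u)\xi\cdot\xi\gtrsim|\xi|^2/m$ by \eqref{eq:mono}, Lemma~\ref{lem:drag} and the added term.

Let $0<\gamma\le1/2$ and $M>0$.
Choose smooth $a_\gamma$ and symmetric $\eps_\gamma$ within distance $\gamma$ of $a_0$ and $\eps(v_0)$ in the supremum norm, and set $A\Xi=\rho^{-1}\mathrm D_\eps\Sigma(a_\gamma,\eps_\gamma)\sym\Xi$.
Then \eqref{eq:A} holds uniformly in $\gamma$.
Define
\[
 \cK=\bigl\{u\in\cU:\ \|\nabla u-\nabla v_0\|_\infty\le\gamma,\ \|\dt u\|_\bF+\|\nabla^2u\|_\bF\le M\bigr\}.
\]
For $u\in\cK$, let $\Phi(u)=W+\phi$, where $W$ solves \eqref{eq:lin} with $K=K(u)$ and
\[
 G=G(u)=\cN(u)-\dv(A\nabla u)-\dt\phi+\dv(A\nabla\phi).
\]
A fixed point of $\Phi$ solves \eqref{eq:approx}, and it satisfies $u-u^*=W-v_0=w$.

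\subsection{Estimates of the nonlinear terms}

\begin{prop}\label{prop:fix}
There are $\gamma$, $M$ and $T$ such that $\Phi$ has a fixed point in $\cK$ for every $\eta\in(0,T]$.
\end{prop}

\begin{proof}
Let $u\in\cK$.
Since $|F-\Id|+|a-a_0|\lesssim T$, the coefficients of $\nabla^2u$ in $\mu^{-1}\dv(h\cT)$ differ from those of $A$ by $O(\gamma+T)$.
Thus
\[
 \bigl|\mu^{-1}\dv(h\cT)-\dv(A\nabla u)\bigr|\lesssim(\gamma+T)|\nabla^2u|+|\nabla F|+|\nabla a|+|\nabla\log h|+|\nabla A| .
\]
By \eqref{eq:grad}, \eqref{eq:inF}, \eqref{eq:gradA} and Lemma~\ref{lem:int}, the $\bF$-norm of the right-hand side is at most $C(1+(\gamma+T)M)$.
By \eqref{eq:phi}, the same bound holds for the terms containing $\phi$.
On $\Omega_0$, Lemma~\ref{lem:drag} gives
\[
 h^{-1}|\tau(t,X,u^*)|\lesssim\omega(\sqrt m)/\sqrt m\le\omega(\ell)/\ell .
\]
The other terms of $G(u)$ are bounded in $\rL^\infty(0,T;\rL^q)$.
Proposition~\ref{prop:lin} therefore yields
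\begin{gather*}
 \|\dt\Phi(u)\|_\bF+\|\nabla^2\Phi(u)\|_\bF\le C_1\bigl(1+(\gamma+T)M\bigr),\\
 \|\nabla\Phi(u)-\nabla v_0\|_\infty\le C_1\bigl(1+(\gamma+T)M\bigr)\omega(\sqrt T),
\end{gather*}
with $C_1\ge C_*$ independent of $\gamma$, $M$, $T$ and $\eta$.
Take $\gamma=\min\{1/2,1/(4C_1)\}$ and $M=2C_1$.
This fixes $A$.
For small $T$, we then have $\Phi(\cK)\subset\cK$.

Now fix $\eta$.
The set $\cK$ is closed and convex in $\rC([0,T];\rC^1(\oO)^2)$.
It contains the solution of \eqref{eq:lin} with $G=0$ and $K=m^{-1}\Id$.
The functions $W$ form a relatively compact set by \eqref{eq:lin2}.
So do the functions $\phi$, because $F$ is Lipschitz in time and bounded in $\rL^\infty(0,T;\rW^{1,q})$ for fixed $\eta$.

Let $u_j\to u$ in $\cK$.
Then $F$, $h$, $a$ and $K$ converge uniformly, and $\nabla^2u_j$ converges weakly in $\rL^q((t',T)\times\Omega)$ for every $t'>0$, as do the gradients of $F$, $h$ and $a$.
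The compositions of the forcing terms with $X$ converge in $\rL^q$.
Hence $G(u_j)\to G(u)$ weakly on these sets.
Every limit point of the $W_j$ thus solves \eqref{eq:lin} for $u$, and $\Phi$ is continuous by uniqueness for \eqref{eq:lin}.
Schauder's theorem gives a fixed point.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}: existence}

Let $u_\eta$ be the fixed points and $w_\eta=u_\eta-u_\eta^*$.
By \eqref{eq:lin2}, $w_\eta$ converges in $\rC([0,T];\rC^1(\oO)^2)$ along a sequence $\eta\to0$.
The flow $X_\eta$ solves the ordinary differential equation $\dt X_\eta=w_\eta+v_0+\phi$, in which $\phi$ is a fixed $\rC^2$-function of $(t,y,X_\eta)$.
Hence $X_\eta$ and $u_\eta=\dt X_\eta$ converge in the same space.
Call the limit of the velocities $u$.

By \eqref{eq:stab}, $(h_\eta,a_\eta)$ converges uniformly to the solution of \eqref{eq:ode} for $u$ and $\eta=0$.
On $Z'$ we have $|w_\eta|\lesssim\ell\le\sqrt\eta$, so the added term tends to zero uniformly.
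We may therefore pass to the limit in the distributional form of \eqref{eq:mom}.
In case (N), we also get $u=u^*=\vf(t,X)$ on $Z$.

The bounds \eqref{eq:lin1} and \eqref{eq:lin2}, those that define $\cK$, and those that follow from \eqref{eq:grad} and Lemma~\ref{lem:int} persist for $\eta=0$.
In particular,
\begin{equation}\label{eq:final}
 \|\dt u\|_\bF+\|\nabla^2u\|_\bF\lesssim1,\qquad |u-u^*|\lesssim\ell,\qquad \bigl|\nabla(F,a,\log h)(t)\bigr|_{y,\ell}\lesssim\omega(\ell).
\end{equation}
Transforming back gives a strong solution, and Lemma~\ref{lem:ode} gives the bounds for $h$ and $a$.

It remains to prove \eqref{eq:maxreg}.
If $Z=\emptyset$, then $\ell=\sqrt t/4$.
By \eqref{eq:cover}, the norms of $\dt u$ and $\nabla^2u$ in $\rL^q((t/2,t)\times\Omega)$ are $O(t^{1/q-1/2})$.
So these functions belong to $\rL^{3/2}(0,T;\rL^q)$, and $F,h,a\in\rL^\infty(0,T;\rW^{1,q})$.
Hence $u$ solves a linear system in non-divergence form with continuous, symmetric Legendre--Hadamard coefficients and a right-hand side in $\rL^\infty(0,T;\rL^q)$.
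This system has maximal regularity for every time exponent, see \cite[Theorem~8.2]{DHP} and \cite[Section~3.5]{PS}.
Existence for the exponent $p$ and uniqueness for the exponent $3/2$ give the claim for $u$.
If $a_0<1$, then $\Lambda=0$ for small $T$, and \eqref{eq:ode} gives the claim for $h$ and $a$.

\subsection{Proof of Theorem~\ref{thm:main}: uniqueness}\label{ssec:uni}

Let $\eta=0$.
Let $u_2$ be the solution just constructed, and let $u_1$ be the Lagrangian velocity of any solution on $[0,T']$.
Since $\|\nabla u_2-\nabla v_0\|_\infty\le1/2$, a continuity argument allows us to assume that $\|\nabla u_1-\nabla v_0\|_\infty\le1$ on $[0,T']$.
Below, $o(1)$ tends to zero with $T$, independently of $u_1$, and $\iint$ is the integral over $(0,T')\times\Omega$.

\emph{Step 1: the weights.}
Set $\zeta=u_1-u_2$, $\xi=X_1-X_2$ and $\Theta(y)=\int_0^{T'}|\nabla\zeta|\,\mathrm dt$.
By \eqref{eq:stab},
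\[
 |F_1-F_2|+|a_1-a_2|\lesssim\Theta,\qquad|h_1-h_2|+|\mu_1-\mu_2|\lesssim m\Theta .
\]
Let $n=1$ in case (N), and $n=1/m$ otherwise.
Then $nm$ equals $h_0$ or $1$, and does not depend on time.
Define
\[
 \|f\|_*^2=\iint_{\{m>0\}}t^{-1/2}nm|f|^2,\qquad \cD=\|\nabla\zeta\|_*^2+\iint t^{-1/2}n\Bigl(1+\frac mt\Bigr)|\zeta|^2 .
\]
The quantity $\cD$ is finite, because $|\zeta|=O(\sqrt t)$.
We will show that $\cD\le o(1)\cD$.

Clearly $\|\zeta/\ell\|_*^2\lesssim\cD$ and $\|\zeta\|_*^2\le T\cD$.
The weights in $\cD$ are nonincreasing in time, so the Cauchy--Schwarz inequality in time gives
\begin{equation}\label{eq:small}
 \|\Theta\|_*^2+\|\nabla\xi\|_*^2+\|\xi/\ell\|_*^2+\iint t^{-1/2}n|\xi|^2\lesssim T^2\cD .
\end{equation}

On $B=B(y,R)$, H\"older's and Sobolev's inequalities give
\begin{equation}\label{eq:sob}
 \|Gf\|_{\rL^2(B)}\lesssim|G|_{y,R}\bigl(\|\nabla f\|_{\rL^2(B)}+R^{-1}\|f\|_{\rL^2(B)}\bigr).
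\end{equation}
At each time, we sum the squares over a covering of bounded overlap with radii $R=\ell$.
By Lemma~\ref{lem:scale} and \eqref{eq:final}, we obtain
\begin{equation}\label{eq:mult}
 \|Gf\|_*\le o(1)\bigl(\|\nabla f\|_*+\|f/\ell\|_*\bigr)
\end{equation}
if $G$ is $|\nabla\log m|$, $|\nabla\log h_2|$, or bounded in $\rL^\infty(0,T;\rL^q)$.

As $\Theta$ does not depend on time, \eqref{eq:sob} and H\"older's inequality in time also give, for $Q=Q_z\cap\{t<T'\}$ with $z\in(0,T')\times\Omega$,
\[
 \int_Q\Theta|\dt u_2||\zeta|\lesssim[\dt u_2]_{Q_z}\|\Theta\|_{\rL^2(Q)}\bigl(\|\nabla\zeta\|_{\rL^2(Q)}+\|\zeta/\ell\|_{\rL^2(Q)}\bigr).
\]
Summing over a Vitali covering and using \eqref{eq:small}, we find
\begin{equation}\label{eq:acc}
 \iint t^{-1/2}n|\mu_1-\mu_2||\dt u_2||\zeta|\lesssim T\cD .
\end{equation}

\emph{Step 2: inertia and stress.}
We subtract the equations \eqref{eq:mom} and test with $t^{-1/2}n\zeta$.
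The inertial terms are $\mu_1\dt\zeta+(\mu_1-\mu_2)\dt u_2$, and the second one is controlled by \eqref{eq:acc}.
For the first, put $\varrho=t^{-1/2}n\mu_1$.
The usual energy identity holds on $(t',T')$ for every $t'>0$.
To see this, sum the identity
\[
 \bigl[\varrho|\zeta|^2\bigr]_s^t=[\varrho\zeta]_s^t\cdot(\zeta(t)+\zeta(s))-[\varrho]_s^t\,\zeta(t)\cdot\zeta(s)
\]
over a partition, insert the equation for $\varrho\zeta$, and refine the partition, using $\zeta\in\rC([0,T'];\rC^1)$.
The boundary term at $t'$ is $O(\sqrt{t'})$.
By \eqref{eq:S} and $|h_1-m|\lesssim tm$, we have $|\dt(n\mu_1)|\lesssim nm$.
Thus $\mu_1\dt\zeta$ contributes at least
\[
 -\frac12\iint\dt\varrho\,|\zeta|^2\ge c\iint t^{-3/2}nm|\zeta|^2-CT\cD .
\]

We have $|h_1\cT_1-h_2\cT_2|\lesssim m(|\nabla\zeta|+\Theta)$, and the positivity of $\mathrm D_\eps\Sigma$ gives
\[
 (h_1\cT_1-h_2\cT_2):\nabla\zeta\ge c\,m|\eps(\zeta)|^2-Cm\bigl(T|\nabla\zeta|^2+\Theta|\nabla\zeta|\bigr).
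\]
By Lemma~\ref{lem:scale}(a), $\sqrt{nm}\,\zeta\in\rH^1_0$.
Korn's inequality for this function and \eqref{eq:mult} show that $\|\nabla\zeta\|_*^2\lesssim\|\eps(\zeta)\|_*^2+o(1)\cD$.
The term containing $\nabla n$ is $o(1)\cD$ by \eqref{eq:mult}, since $|\nabla n|\le n|\nabla\log m|$.
So the stress contributes at least $c\|\nabla\zeta\|_*^2-o(1)\cD$.

\emph{Step 3: the drag near the open water.}
Split $\tau=\tau'+\tau''$, where $\tau'=\chi(x)\tau$.
The part $\tau'$ is Lipschitz in $(x,v)$, and $|\tau'(t,X_2,u_2)|\lesssim\sqrt m$ by Lemma~\ref{lem:drag} and \eqref{eq:final}.
By \eqref{eq:mono},
\begin{multline*}
 \bigl(J_1\tau'(t,X_1,u_1)-J_2\tau'(t,X_2,u_2)\bigr)\cdot\zeta\\
 \le-c\chi(X_2)|\Vo(t,X_2)-u_2||\zeta|^2+C\bigl(|\xi|+\sqrt m\,\Theta\bigr)|\zeta| .
\end{multline*}
The last term contributes $O(T\cD)$ by \eqref{eq:small}.

\emph{Step 4: the rough forcing terms.}
Let $G\in\rL^\infty(0,T;\rL^q)$.
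Using the Newtonian potential, write $G=\dv\mathbf G$ with $\mathbf G\in\rL^\infty(0,T;\rW^{1,q})$.
Then $J_i\,G\circ X_i=\dv((\mathbf G\circ X_i)\Cof F_i)$.
The maps $X_2+s\xi$, $0\le s\le1$, are diffeomorphisms of $\oO$ close to the identity.
Hence $\overline G=\int_0^1|\nabla\mathbf G|(X_2+s\xi)\,\mathrm ds$ is bounded in $\rL^\infty(0,T';\rL^q)$, and
\[
 \Bigl|\int_\Omega(J_1\,G\circ X_1-J_2\,G\circ X_2)\cdot\varphi\Bigr|\lesssim\int_\Omega\bigl(\Theta+\overline G|\xi|\bigr)|\nabla\varphi|,\qquad\varphi\in\rH^1_0 .
\]
We apply this with $G=\nabla H$ and $\varphi=nh_2\zeta$.
We also apply it with $G=\tau''(t,\cdot,v_2)$ and $\varphi=n\min\{1,h_0/h_\flat\}\zeta$, noting that this $G\circ X_i$ vanishes on $\Omega_0$.
In both cases
\[
 |\nabla\varphi|\lesssim nm\bigl(|\nabla\zeta|+(|\nabla\log m|+|\nabla\log h_2|)|\zeta|\bigr),
\]
so the contributions are $o(1)\cD$ by \eqref{eq:small} and \eqref{eq:mult}.

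What is left of the differences of $\tau''$, the Coriolis force and the tilt force is bounded by
\[
 Cm\bigl(1+|\Vo(t,X_1)|+|\nabla H(t,X_1)|\bigr)\bigl(|\zeta|+|\xi|+\Theta\bigr).
\]
It contributes $o(1)\cD$ for the same reason.

\emph{Step 5: conclusion.}
We have shown that
\[
 \|\nabla\zeta\|_*^2+\iint t^{-1/2}n\Bigl(\frac mt+\chi(X_2)|\Vo(t,X_2)-u_2|\Bigr)|\zeta|^2\le o(1)\cD .
\]
The left-hand side dominates $\cD$.
Outside case (N), this holds because $m/t\gtrsim1$.
In case (N), we have $m/t\gtrsim1$ outside $\Omega_0$, and $|\Vo(t,X_2)-u_2|\gtrsim1$ on $(\Omega_0\setminus Z)\cup\Gamma$ by Lemma~\ref{lem:drag} and \eqref{eq:final}.
On the relatively open set $Z\setminus\Gamma$, equation \eqref{eq:mom} reduces to $\dt X_i=\vf(t,X_i)$, so $\zeta=0$ there.

For small $T$, we conclude that $\cD=0$.
Thus $u_1=u_2$, and Lemma~\ref{lem:ode} gives $(h_1,a_1)=(h_2,a_2)$.
This completes the proof of Theorem~\ref{thm:main}. \qed

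\subsection{Proof of Theorem~\ref{thm:nec} and Corollary~\ref{cor:sharp}}

\begin{proof}[Proof of Theorem~\ref{thm:nec}]
(a) Since $Z\ne\emptyset$, we have $\fg(0)\ge0$.
On a short time interval, $u\in\cU$, and \eqref{eq:S} gives $h=(h_0+bt)(1+O(t))$.
Put $\Sigma_0=\Sigma(a_0,\eps(v_0))$.

We average \eqref{eq:mom} over $0<t<R^2$, writing its left-hand side as $\dt(\mu(u-v_0))-(u-v_0)\dt\mu$.
On this interval $|u-v_0|=o(R)$.
Near $x_*$, and as $R\to0$, we obtain
\[
 \dv\Bigl(\bigl(h_0+\tfrac12bR^2\bigr)\bigl(\Sigma_0+o(1)\bigr)\Bigr)+\tau_0=(h_0+R^2)\bigl(o(R^{-1})+G_R\bigr),
\]
where the $o$-terms are uniform and $G_R$ is bounded in $\rL^q$.
Let $\rH^{-1}(B)$ carry the norm dual to $\|\nabla\cdot\|_{\rL^2(B)}$ on $\rH^1_0(B)$.
By the inequalities of Poincar\'e and Sobolev,
\begin{equation}\label{eq:H-1}
 \|\Sigma_0(x)\nabla h_0+\tau_0\|_{\rH^{-1}(B)}\le o(1)\|h_0+R^2\|_{\rL^2(B)} .
\end{equation}

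If $x$ is an interior point of $Z$, letting $R\to0$ gives $\tau_0(x)=0$, that is, $v_0(x)=\vf(0,x)$.
The point $x_*$ is a limit of such points, and $\tau_0$ is of class $\rC^1$.
Hence $\nabla\tau_0(x_*)=0$, and $\Sigma_0(x_*)$ is invertible by \eqref{eq:det}.

As $x\to x_*$ and $R\to0$, we therefore have $\tau_0=\tau_0(x)+o(R)$ on $B$, and we may replace $\tau_0$ by $\tau_0(x)$ in \eqref{eq:H-1}.
Put $\xi=-\Sigma_0(x)^{-1}\tau_0(x)$.
The inequality $\|f-f_B\|_{\rL^2(B)}\le C\|\nabla f\|_{\rH^{-1}(B)}$ of Ne\v cas \cite{Nec} yields
\begin{equation}\label{eq:affine}
 \|h_0-h_B-\xi\cdot(\,\cdot-x)\|_B=o\bigl(\|h_0\|_B+R^2\bigr).
\end{equation}

Because $h_0\ge0$, the mean of $|h_0-h_B|$ is at most $2h_B$.
Thus \eqref{eq:affine} bounds first $R|\xi|$ and then $\|h_0\|_B$ by $Ch_B+o(\|h_0\|_B+R^2)$.
It follows that
\begin{equation}\label{eq:pos}
 \|h_0\|_B+R|\xi|\le Ch_B+o(R^2).
\end{equation}
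Now fix $L>1$ and let $B'=B(x,LR)$.
The linear term has mean zero over $B$, so \eqref{eq:affine} and \eqref{eq:pos} for $B'$ give $h_B=h_{B'}+o(h_{B'}+R^2)$.
Using \eqref{eq:pos} for $B'$ once more, we get
\[
 LR|\xi|\le Ch_B+o(h_B+R^2),
\]
with $C$ independent of $L$.
Since $L$ is arbitrary, $R|\xi|=o(h_B+R^2)$.
Together with \eqref{eq:affine} and \eqref{eq:pos}, this proves (a).

(b) Let $x\to x_*$ with $x\notin Z$, and take $R=\dist(x,Z)$.
The disk $B$ contains two disks of radius $R/4$ on which the distance to $Z$ is at least $3R/4$ and at most $R/2$, respectively.
Hence
\begin{equation}\label{eq:power}
 \|h_0-h_B\|_B\approx\|h_0\|_B\approx h_B\approx R^\beta,
\end{equation}
and (a) forces $\beta>2$.

Suppose now that $\fg(0)=0$ and $\Va=0$ near $x_*$.
Then $u=\Vo(t,X)$ in the interior of $Z$ near $x_*$ for small times.
So $u-\Vo(t,X)$ and its gradient vanish on $Z$ near $x_*$.
It follows that $\tau(t,X,u)=o(R^2)$ on $B$, uniformly for small $t$.
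We average \eqref{eq:mom} over a fixed interval $(0,t_0)$ and argue as in (a).
This gives
\[
 \|h_0-h_B\|_B\le\bigl(c(t_0)+o(1)\bigr)\|h_0\|_B+o(R^3),
\]
where $c(t_0)\to0$ as $t_0\to0$.
For small $t_0$, \eqref{eq:power} forces $\beta>3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
Suppose first that $h_0=\theta k$, where $k\ge0$ is Lipschitz and $|\nabla k|=o(\sqrt k)$ as $k\downarrow0$.
Then $k\approx k(x)$ on $B_x$.
The first term in \eqref{eq:E} is at most $o(\sqrt{h_0(x)})+Ch_0(x)^{1-1/q}$, which is $o(\sqrt{h_0(x)})$ since $q>2$.
This applies to $k=\dist(\cdot,Z)^\beta$ with $\beta>2$, in fact for any closed set $Z$.
With Theorem~\ref{thm:nec}(b), it proves (b).

For (a), we use Glaeser's argument \cite{Gla}.
If $|\nabla^2k|\le\lambda$ on a neighborhood of $\Gamma$, then
\[
 0\le k(x)-s|\nabla k(x)|+\lambda s^2/2
\]
for $x$ near $\Gamma$ and small $s>0$.
Taking $s=\sqrt{k(x)/\lambda}$, we get $|\nabla k|\le2\sqrt{\lambda k}$ where $k$ is small.
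If $k\in\rC^2$, then $\nabla^2k=0$ on $Z$.
So $\lambda$ can be taken arbitrarily small, and the first paragraph applies.

Finally, let $k\in\rC^{1,1}$.
The edge condition is sufficient by Theorem~\ref{thm:main}.
Conversely, suppose that a solution exists.
Then $\tau_0=0$ on $Z$, as in the preceding proof.
Glaeser's inequality gives $k\lesssim h_0(x)$ on $B_x$.
Apply Theorem~\ref{thm:nec}(a) with $R=s\sqrt{h_0(x)}$ for fixed $s\in(0,1]$, using the compactness of $\Gamma$ and the continuity of $\theta$.
We obtain $\tau_0(x)=o(\sqrt{h_0(x)})$ and, by Taylor's formula,
\[
 R|\nabla k(x)|\lesssim R^2+o(h_0(x)).
\]
Since $s$ is arbitrary, $|\nabla k|=o(\sqrt k)$, and \eqref{eq:E} follows from the first paragraph.
\end{proof}

\section{Concluding remarks}\label{sec:rem}

In case (F), the approximate problems are exactly \eqref{eq:model} with a film of thickness $\eta$ added to the initial ice.
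The proof shows that their solutions exist on a common time interval.
By uniqueness, the whole family converges as $\eta\to0$, with the velocities converging in $\rC([0,T];\rC^1(\oO)^2)$.
This justifies replacing the initial open water by a thin film, for data that satisfy the edge condition.

For thicknesses rougher than those in Corollary~\ref{cor:sharp}, our characterization is not complete.
Condition \eqref{eq:E} controls the gradient of $h_0$ on the scale $\sqrt{h_0}$, whereas Theorem~\ref{thm:nec} controls its mean oscillation on that scale.
We also do not know whether $\beta>3$ is sufficient at an edge without wind and without freezing.

The non-existence statements concern velocities of class $\rC^1$, a class that contains the solutions of \cite{Bra}.
For steeper edges, one may look for solutions whose velocity jumps across the edge.
This leads to a free boundary problem of the kind studied in \cite{LWX}.

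Finally, our time of existence depends on $\delta$.
The formal instability of the unregularized coupled system described in \cite{KuL} suggests that this cannot be avoided.

\end{document}
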